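\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\wX}{\widehat{X}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ext}{Ext}
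\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\pr}{pr}

\title{On Chen-Hacon surfaces and their moduli space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Penegini and Polizzi which characterize Chen-Hacon surfaces and show that they form a connected, irreducible, generically smooth component of dimension $4$ of the moduli space. A chain of inequalities on an \'etale cover embeds the canonical model of every minimal surface with $p_g=q=2$, $K^2=5$ and Albanese map of degree $3$ in an explicit $\mP^1$-bundle. No analysis of branch curves, singularities or degenerations is needed.
\end{abstract}

\section{Introduction}

A minimal surface $S$ of general type has $\chi(\oo_S)\geq 1$, and when equality holds one has $p_g=q\leq 4$. The value $4$ is attained only by products of two curves of genus $2$ (\cite{Be82}), and the value $3$ was settled in \cite{CCML98}, \cite{HP02}, \cite{Pi02}.

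For $p_g=q=2$ the possible range is $4\leq K_S^2\leq 9$. The surfaces with $K_S^2=4$ are double covers of principally polarized abelian surfaces, see \cite{CMLP14}. The first examples with $K_S^2=5$ are due to Chen and Hacon \cite{CH06} and to Penegini \cite{Pe11}. For the larger values we refer to \cite{AC23} and \cite{DJZ23}.

This article is about the work \cite{PP13} of Penegini and Polizzi, who placed the two examples with $K_S^2=5$ in a single family. To state their results, suppose that the Albanese map $\alpha\colon S\to\wA:=\Alb(S)$ has degree $3$, let $S\to\wX\to\wA$ be its Stein factorization, and write $\alpha_*\oo_S=\oo_{\wA}\oplus\EE$. They call $S$ a \emph{Chen-Hacon surface} if $\EE^\vee$ is the Fourier-Mukai transform $\FF$ of $\mL^{-1}$, for some $(1,2)$-polarization $\mL$ on $\Pic^0(S)$. They call the singularities of $\wX$ \emph{negligible} if the invariants of $S$ obey the formulae valid for smooth triple covers, see Definition \ref{def.neg}.

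\begin{theoA}[\cite{PP13}]
A minimal surface of general type with $p_g=q=2$, $K_S^2=5$ and Albanese map of degree $3$ is a Chen-Hacon surface exactly when the singularities of $\wX$ are negligible.
\end{theoA}

\begin{theoB}[\cite{PP13}]
In the moduli space $\MM$ of surfaces of general type with $p_g=q=2$, the locus $\MM^{CH}$ of Chen-Hacon surfaces is a connected component. It is irreducible, generically smooth and of dimension $4$.
\end{theoB}

The original proof classifies the possible bundles $\EE$ and the possible branch curves, distinguishing general, special and product polarizations, and then shows separately that $\MM^{CH}$ is open and that it is closed. Alessandro and Catanese \cite{AC23} later described the same component by a single equation in the product of $\mP^1$ and an abelian surface. Their uniqueness statement assumes that the canonical model embeds in a $\mP^1$-bundle over $\wA$. Finally, Du, Jiang and Zhang \cite{DJZ23} proved that \emph{every} minimal surface of general type with $p_g=q=2$ and $K_S^2=5$ is a Chen-Hacon surface. They use the Chen-Jiang decomposition of $\alpha_*\omega_S$, Xiao's results on genus $2$ fibrations, cohomological rank functions and a refined Severi inequality.

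Here we construct the embedding in $\mP(\FF)$ directly from the numerical hypotheses, see Theorem \ref{teo.ch}. Apart from basic facts on surfaces and abelian varieties, this needs only the generic vanishing theorem in its original form \cite{GL87}. There are three steps.
\begin{itemize}
\item The paracanonical system gives a polarization $\mL$ on $\Pic^0(S)$, with $h^0(\mL)=n$ say, and a non-zero map $u\colon\alpha^*\FF\to\omega_S$. Riemann-Roch yields $K_S\cdot\alpha^*c_1(\FF)\geq 4n$. An inequality is enough for us, so irrational pencils need no separate treatment.
\item On an \'etale cover of degree $n^2$, the map $u$ becomes a linear system of canonical degree at most $n^2$, whose fixed part has canonical degree divisible by $n^2$. This forces $n=2$ and the surjectivity of $u$.
\item By adjunction, the image of the resulting morphism $S\to\mP(\FF)$ is the canonical model.
\end{itemize}
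It follows that both conditions in Theorem A always hold. Hence $\MM^{CH}$ is defined by topological conditions, so it is open and closed, and Theorem B reduces to the computation of one tangent space.

Several ingredients come from the papers above, although we prove what we need of them. The idea of attaching a polarization to $S$ by Fourier-Mukai transform is in \cite{CH06}. The linear system on the \'etale cover is studied in \cite{DJZ23}, which is the closest earlier work; there our inequality appears as an equality, once the Chen-Jiang decomposition has been determined. Heisenberg symmetry is used in all four papers, and equation \eqref{eq.explicit} is, up to a change of basis, the one in \cite{AC23}. The tangent space computation adapts that of \cite{PP13}, and the use of the topological invariance of $\deg\alpha$ (see \cite{Ca91}) is also taken from there.

The paper is arranged as follows. Section \ref{sec.prel} collects definitions and standard facts. Section \ref{sec.para} contains the first two steps above, and Section \ref{sec.CH} constructs Chen-Hacon surfaces as divisors in $\mP(\FF)$. Theorem A is proved in Section \ref{sec.char} and Theorem B in Section \ref{sec.moduli}.

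\bigskip
\textbf{Notation and conventions.} The ground field is $\CC$. We write $A$ and $\wA$ for a pair of dual abelian surfaces, $\PP$ for the normalized Poincar\'e bundle, and $\pr_Y$ for the projection of a product onto its factor $Y$. Projective bundles parametrize rank $1$ quotients. Linear equivalence is denoted by $\sim$.

\section{Preliminaries}\label{sec.prel}

\subsection{Triple covers}

Let $S$ be a minimal surface of general type with $p_g=q=2$ whose Albanese map $\alpha\colon S\to\wA$ is generically finite of degree $3$. The rank $2$ bundle $\EE=\alpha_*\oo_S/\oo_{\wA}$ is the \emph{Tschirnhausen bundle} of the finite cover $\wX\to\wA$. The branch divisor, whose class is $\alpha_*K_S$, is defined by a section of $(\det\EE)^{-2}$, see \cite[Proposition 4.7]{M85}.

\begin{defin}[\cite{PP13}]\label{def.neg}
The singularities of $\wX$ are \emph{negligible} if
\[
h^i(\oo_S)=h^i(\oo_{\wA})+h^i(\EE)\ \text{ for all } i,\qquad K_S^2=2c_1^2(\EE)-3c_2(\EE).
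\]
The surface $S$ is a \emph{Chen-Hacon surface} if $\EE^\vee\cong\widehat{\mL^{-1}}$ for an ample line bundle $\mL$ of type $(1,2)$ on $A$.
\end{defin}

We do not include the condition $K_S^2=5$ in the definition; it will be deduced.

\subsection{Polarized abelian surfaces}\label{sec.ab}

Let $\mL=\oo_A(L)$ be ample and put $n=h^0(\mL)=L^2/2$, so that type $(1,2)$ means $n=2$. The Fourier-Mukai transform
\[
\FF=\widehat{\mL^{-1}}=R^2\pr_{\wA*}(\PP\otimes\pr_A^*\mL^{-1})
\]
is a vector bundle of rank $n$ on $\wA$, and by Serre duality
\begin{equation}\label{eq.dual}
\FF^\vee=R\pr_{\wA*}(\PP^{-1}\otimes\pr_A^*\mL).
\end{equation}
Let $\phi\colon A\to\wA$ be the isogeny defined by $\mL^{-1}$; its kernel $G$ has order $n^2$. By \cite[Proposition 3.11]{Mu81} we have $\phi^*\FF\cong\mL^{\oplus n}$, that is
\begin{equation}\label{eq.mukai}
\phi^*\FF=W\otimes\mL,\qquad W:=\Hom(\mL,\phi^*\FF)\cong\CC^n.
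\end{equation}
Write $\det\FF=\oo_{\wA}(\Lambda)$. From \eqref{eq.mukai} we see that $\phi^*\Lambda\sim nL$, so $\Lambda$ is ample, and that
\begin{equation}\label{eq.inv}
\Lambda^2=2n,\qquad h^1(\FF)=h^2(\FF)=0,\qquad h^0(\FF)=\mathrm{ch}_2(\FF)=1,\qquad c_2(\FF)=n-1.
\end{equation}

The \emph{theta group} $\GG$ consists of the automorphisms of $\mL$ covering translations by elements of $G$. It is a central extension of $G$ by $\CC^*$ with non-degenerate commutator pairing. Every finite-dimensional representation on which $\CC^*$ acts with weight $1$ is a sum of copies of the irreducible representation $H^0(\mL)$, see \cite[\S1]{Mum66}. Now $\GG$ acts on $\phi^*\FF$ through $G$, hence on $W$ with weight $-1$. As $\dim W=n$, \emph{the representation $W$ is irreducible}.

\section{Computations on the paracanonical system}\label{sec.para}

In this section $S$ is a minimal surface of general type with $p_g=q=2$, whose Albanese map $\alpha\colon S\to\wA$ is generically finite of degree $d$. The generic vanishing theorem \cite{GL87} says that $H^i(\omega_S\otimes Q)=0$ for $i>0$ and general $Q\in\Pic^0(S)=A$.

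\begin{prop}\label{prop.pol}
There is an ample line bundle $\mL$ on $A$ such that, in the notation of Subsection \emph{\ref{sec.ab}},
\begin{itemize}
\item[$\boldsymbol{(i)}$] there is a non-zero map $u\colon\alpha^*\FF\to\omega_S;$
\item[$\boldsymbol{(ii)}$] $K_S\cdot\alpha^*\Lambda\geq 4n$.
\end{itemize}
\end{prop}

\begin{proof}
On $S\times A$ consider the line bundle $\KK=\pr_S^*\omega_S\otimes(\alpha\times\mathrm{id})^*\PP^{-1}$, and put $\RR^i=R^i\pr_{A*}\KK$. By generic vanishing $\RR^0$ has rank $\chi(\omega_S)=1$ and $\RR^1$ is a torsion sheaf, so $D:=c_1(\RR^1)$ is effective or zero. By Serre duality $\RR^2$ is supported at the origin. The sheaf $\RR^0$ is torsion-free, and its sections extend across points because the fibres of $\pr_A$ have codimension $2$. Thus it is reflexive, hence invertible. We define $\mL:=(\RR^0)^{-1}$.

Evaluation gives a non-zero section $s$ of $\KK\otimes\pr_A^*\mL$. Restricting $s$ to $\{x\}\times A$ for general $x$, and using that $\alpha$ is onto, we see that the twist of $\mL$ by a general element of $\Pic^0(A)$ has a section. Therefore $\mL$ is ample. Indeed, an effective line bundle which is not ample is pulled back from a quotient of $A$ of dimension at most $1$, so its general twist has no sections.

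$\boldsymbol{(i)}$ By \eqref{eq.dual} and base change, $R\pr_{S*}(\KK\otimes\pr_A^*\mL)=\omega_S\otimes\alpha^*\FF^\vee$. So $s$ provides the map $u$.

$\boldsymbol{(ii)}$ We compute $\chi(\KK\otimes\pr_A^*\mL)$ by Riemann-Roch on each factor. On $S$ it equals
\[
\chi(\omega_S\otimes\alpha^*\FF^\vee)=\chi(\alpha^*\FF)=n-\tfrac12K_S\cdot\alpha^*\Lambda+d.
\]
On $A$, the class $\sum(-1)^i[\RR^i]$ has rank $1$, first Chern class $-L-D$ and Euler characteristic $\chi(\KK)$. We have $\chi(\KK)=d$, because $R\pr_{\wA*}\PP^{-1}$ has the class of a point and so $R\pr_{S*}\KK$ has the class of $d$ points. Hence
\[
\chi(\KK\otimes\pr_A^*\mL)=n-L(L+D)+d.
\]
Comparing the two expressions we find $K_S\cdot\alpha^*\Lambda=4n+2LD\geq 4n$.
\end{proof}

\begin{prop}\label{prop.key}
If $d=3$ and $K_S^2\leq5$, then $n=2$, $K_S^2=5$ and $u$ is surjective.
\end{prop}

\begin{proof}
Let $S'=S\times_{\wA}A$ be the base change by $\phi$, with projections $\psi\colon S'\to S$ and $\beta\colon S'\to A$. Then $\psi$ is an \'etale $G$-cover, connected because $\pi_1(S)\to\pi_1(\wA)$ is onto. The divisors $K':=K_{S'}=\psi^*K_S$ and $L':=\beta^*L$ are nef. Since $nL'\sim\psi^*\alpha^*\Lambda$, Proposition \ref{prop.pol} gives
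\[
K'^2=n^2K_S^2\leq5n^2,\qquad K'L'\geq4n^2,\qquad L'^2=2dn=6n.
\]
So the divisor $H:=K'-L'$ satisfies
\begin{equation}\label{eq.H}
K'H\leq n^2,\qquad L'H\geq4n^2-6n.
\end{equation}
By \eqref{eq.mukai}, $\psi^*u$ amounts to a non-zero $\GG$-equivariant map $W\to H^0(S',\oo_{S'}(H))$, which is injective as $W$ is irreducible. We obtain a $G$-invariant linear system $\mathfrak d\subseteq|H|$ of dimension $n-1$. In particular $0\leq(K'+L')H=K'^2-L'^2\leq5n^2-6n$, whence $n\geq2$.

Write $H\sim M+Z$, where $M$ is the moving part and $Z$ the fixed part of $\mathfrak d$. Since $\dim\mathfrak d\geq1$, the divisor $M$ is nef and $K'M>0$. By \eqref{eq.H} it follows that $0\leq K'Z<n^2$. But $Z$ is $G$-invariant, so it is pulled back from $S$ and $K'Z$ is divisible by $n^2$. Hence $K'Z=0$. Thus $Z$ consists of $(-2)$-curves. These are contracted by $\beta$, so $L'Z=0$ as well. Now \eqref{eq.H} yields
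\begin{equation}\label{eq.chain}
n^2\ \geq\ K'M\ =\ L'M+M^2+MZ\ \geq\ L'M\ \geq\ 4n^2-6n.
\end{equation}
Therefore $n=2$ and equality holds throughout, which gives $K_S^2=5$ and $M^2=MZ=0$. Then $Z^2=(K'-L'-M)Z=0$, so $Z=0$ by the Index Theorem. As $M^2=0$, the pencil $\mathfrak d$ has no base points. This says that $\psi^*u$ is surjective, and hence so is $u$.
\end{proof}

\section{Chen-Hacon surfaces}\label{sec.CH}

Now let $\mL$ be any ample line bundle of type $(1,2)$ on an abelian surface $A$. Let $\pi\colon\mP=\mP(\FF)\to\wA$ be the projective bundle and $\xi$ its tautological class. For every divisor $E$ on $\wA$ we have
\begin{equation}\label{eq.P}
K_{\mP}=-2\xi+\pi^*\Lambda,\qquad \xi^3=\Lambda^2-c_2(\FF)=3,\qquad \xi^2\cdot\pi^*E=\Lambda E.
\end{equation}
By \eqref{eq.mukai},
\[
\mP=(A\times\mP^1)/G,
\]
where $\mP^1=\mP(W)$ and the action is diagonal and free. The class $\xi$ pulls back to $\mL\boxtimes\oo(1)$, so it is ample. The class $3\xi-\pi^*\Lambda$ pulls back to $\mL\boxtimes\oo(3)$, which has $h^0=8$ and no higher cohomology. Hence $3\xi-\pi^*\Lambda$ has no higher cohomology and $h^0=\chi=8/4=2$. In other words
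\[
\XX:=|3\xi-\pi^*\Lambda|
\]
is a pencil.

\begin{prop}\label{prop.ch}
Let $X\in\XX$ have at most rational double points, and let $S$ be its minimal resolution. Then $S$ is a Chen-Hacon surface with $K_S^2=5$ and canonical model $X$, and the singularities of $\wX$ are negligible.
\end{prop}

\begin{proof}
We have $\oo_{\mP}(-X)=\omega_{\mP}(-\xi)$, so $\pi_*\oo_{\mP}(-X)=0$ and $R^1\pi_*\oo_{\mP}(-X)=\FF^\vee$ by relative duality. Pushing forward the ideal sequence of $X$, we get $R^1\pi_*\oo_X=0$ and
\begin{equation}\label{eq.tsch}
0\lr\oo_{\wA}\lr\pi_*\oo_X\lr\FF^\vee\lr0.
\end{equation}
By \eqref{eq.inv}, $h^i(\FF^\vee)=0,0,1$ for $i=0,1,2$. Thus $h^i(\oo_S)=h^i(\oo_{\wA})+h^i(\FF^\vee)$, so $S$ is connected and $p_g=q=2$. By adjunction $\omega_X=\oo_X(\xi)$ is ample. Hence $S$ is minimal of general type, with canonical model $X$, and
\[
K_S^2=\xi^2(3\xi-\pi^*\Lambda)=5=2\Lambda^2-3c_2(\FF).
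\]
The map $S\to\wA$ has degree $3$ and factors through the Albanese map, which is not birational. As $3$ is prime, it is the Albanese map. Finally $\EE=\FF^\vee$ by \eqref{eq.tsch}, so all the conditions in Definition \ref{def.neg} hold.
\end{proof}

\begin{prop}\label{prop.exist}
If $(A,\mL)$ is general, then $\XX$ has a smooth member.
\end{prop}

\begin{proof}
Lift two generators of $G\cong(\ZZ/2\ZZ)^2$ to anticommuting involutions $\sigma,\tau\in\GG$. Choose bases $x_0,x_1$ of $H^0(\mL)$ and $y_0,y_1$ of $W$ on which $\sigma$ acts as $\mathrm{diag}(1,-1)$ and $\tau$ by exchange. The sections of $3\xi-\pi^*\Lambda$ are the $\GG$-invariants in $H^0(\mL)\otimes S^3W\otimes(\det W)^{-1}$, that is, the elements of $H^0(\mL)\otimes S^3W$ whose sign is changed by both $\sigma$ and $\tau$. So for $\lambda\in\CC\setminus\{\pm1\}$ the equation
\begin{equation}\label{eq.explicit}
x_1(y_0^3+\lambda y_0y_1^2)-x_0(y_1^3+\lambda y_0^2y_1)=0
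\end{equation}
defines in $A\times\mP^1$ an \'etale cover of a member of $\XX$.

For general $(A,\mL)$ the pencil $|L|$ has four simple base points, see \cite[Section 10.1]{BL04}. Let $\widetilde A$ be the blow-up of $A$ at these points. Then \eqref{eq.explicit} is the fibre product of $x_1/x_0\colon\widetilde A\to\mP^1$ and of
\[
r_\lambda\colon\mP^1\to\mP^1,\qquad r_\lambda(y)=\frac{y^3+\lambda y}{1+\lambda y^2}.
\]
It is smooth as soon as the two maps have no critical value in common. The critical values of $r_0$ are $0,\infty$ and those of $r_3$ are $\pm1$. Hence a given point of $\mP^1$ is a critical value of $r_\lambda$ for only finitely many $\lambda$, and \eqref{eq.explicit} is smooth for general $\lambda$.
\end{proof}

\section{Characterization of Chen-Hacon surfaces}\label{sec.char}

The next result shows that, under the hypotheses of Theorem A, both of its conditions are satisfied. In particular it proves Theorem A.

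\begin{theo}\label{teo.ch}
Let $S$ be a minimal surface of general type with $p_g=q=2$ whose Albanese map $\alpha\colon S\to\wA$ has degree $3$. The following are equivalent:
\begin{itemize}
\item[$\boldsymbol{(i)}$] $K_S^2\leq5;$
\item[$\boldsymbol{(ii)}$] the canonical model of $S$ is a member of $\XX$, for some $\mL$ of type $(1,2)$ on $A;$
\item[$\boldsymbol{(iii)}$] $S$ is a Chen-Hacon surface.
\end{itemize}
When they hold, $K_S^2=5$ and the singularities of $\wX$ are negligible.
\end{theo}

\begin{proof}
$\boldsymbol{(i)}\Rightarrow\boldsymbol{(ii)}$ By Propositions \ref{prop.pol} and \ref{prop.key}, $K_S^2=5$ and there is a surjection $\alpha^*\FF\to\omega_S$ with $\mL$ of type $(1,2)$. It defines a morphism $j\colon S\to\mP$ such that $\pi\circ j=\alpha$ and $j^*\xi=K_S$. Put $X=j(S)$. The degree of $S\to X$ divides both $\deg\alpha=3$ and $K_S^2=5$, so it is $1$. Hence $X$ has degree $3$ over $\wA$, and we can write $X\sim3\xi-\pi^*\Lambda+\pi^*E$. By \eqref{eq.P} we have $5=\xi^2X=5+\Lambda E$, that is $\Lambda E=0$.

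The trace map of the birational morphism $S\to X$ and the adjunction formula give inclusions
\begin{equation}\label{eq.trace}
\oo_X(\xi)\ \subseteq\ (j_*\oo_S)(\xi)=j_*\omega_S\ \subseteq\ \omega_X=\oo_X(\xi+\pi^*E).
\end{equation}
Their composite is a non-zero section of $\oo_X(\pi^*E)$. Let $C\sim\alpha^*E$ be the divisor of its pull-back to $S$. Then $\alpha_*C\sim3E$ is effective and orthogonal to the ample class $\Lambda$, so $3E\sim0$. Thus $C$ is numerically trivial, that is $C=0$. Since $\alpha^*$ is injective on $\Pic^0(\wA)$, we get $E\sim0$ and $X\in\XX$.

Since $C=0$, the inclusions in \eqref{eq.trace} are equalities, so $j_*\oo_S=\oo_X$. Therefore $H^0(S,mK_S)=H^0(X,m\xi)$ for all $m$. As $\xi$ is ample, $X$ is the canonical model of $S$.

$\boldsymbol{(ii)}\Rightarrow\boldsymbol{(iii)}$ This follows from Proposition \ref{prop.ch}, as does the last assertion of the theorem.

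$\boldsymbol{(iii)}\Rightarrow\boldsymbol{(i)}$ We have $\alpha_*K_S\sim2\Lambda$, so $K_S\cdot\alpha^*\Lambda=8$, while $(\alpha^*\Lambda)^2=12$. The Index Theorem gives $12K_S^2\leq64$.
\end{proof}

\begin{cor}
The surfaces with $p_g=q=2$ and $K_S^2=5$ constructed in \emph{\cite{CH06}} and \emph{\cite{Pe11}} belong to $\MM^{CH}$.
\end{cor}

\begin{proof}
It suffices to find a map of degree $3$ onto an abelian surface, since this must be the Albanese map. The surfaces of \cite{CH06} have one by construction. Those of \cite{Pe11} are resolutions of $(C_1\times C_2)/S_3$, where the curves $E_i'=C_i/A_3$ and $C_i/S_3$ are elliptic. They map with degree $3$ onto the abelian surface $(E_1'\times E_2')/(S_3/A_3)$.
\end{proof}

\begin{rem}
Although we shall not need it, the same computation recovers the result of \cite{DJZ23} that $p_g=q=2$ and $K_S^2=5$ already imply $d=3$.

By \cite{Be92}, the set $V^1=\{Q\in\Pic^0(S)\mid h^1(Q)\neq0\}$ is finite unless $S$ has a fibration either over a curve of genus $b\geq2$, or over an elliptic curve with at least two multiple fibres. Let $g$ be the genus of the fibre. In the first case, which includes that of a non-surjective Albanese map, Arakelov's inequality $K^2\geq8(g-1)(b-1)$ (see \cite{Be82}) gives $K_S^2\geq8$. In the second case $g\geq3$, and a base change removing the multiple fibres gives an \'etale cover of $S$, of degree $k$ say, fibred over a curve of genus $b$ with $2b-2\geq k$. Again $K_S^2\geq8$.

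So if $K_S^2=5$, then $\alpha$ is onto and $V^1$ is finite. In the proof of Proposition \ref{prop.pol} the sheaf $\RR^1$ then has finite length, and $\RR^2$ has length $1$ by \cite[Proposition 6.1]{BLNP12}. Hence $K_S\cdot\alpha^*\Lambda=4n$ and $d=\chi(\KK)\leq n+1$. The Index Theorem gives $10dn\leq16n^2$, so $n\geq2$ because $d\geq2$. The argument leading to \eqref{eq.chain} now yields $n^2\geq4n^2-2dn$. Thus $3n\leq2d\leq2n+2$, so $n=2$ and $d=3$.
\end{rem}

\section{The moduli space}\label{sec.moduli}

We use the following standard facts, see \cite{Gi77} and \cite{Ca13}. The Kuranishi space $\Def(X)$ of a canonical model $X$ is a germ of analytic subspace of its tangent space $\Ext^1(\Omega_X,\oo_X)$. Near $[X]$, the space $\MM$ is the quotient of $\Def(X)$ by the finite group $\mathrm{Aut}(X)$. Minimal surfaces in the same connected component of $\MM$ are orientedly diffeomorphic.

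\begin{prop}\label{prop.tang}
Let $X\in\XX$ have at most rational double points. Consider the natural map
\[
\gamma\colon\Ext^1(\Omega_X,\oo_X)\lr H^1(X,\pi^*T_{\wA})=H^1(\wA,T_{\wA}).
\]
Then $\gamma$ has rank at most $3$, and the Kodaira-Spencer map of the pencil $\XX$ identifies the tangent line $T_{[X]}\XX$ with $\ker\gamma$.
\end{prop}

\begin{proof}
Put $V=H^0(A,T_A)$. The product structure of $A\times\mP^1$ gives a splitting $T_{\mP}=(V\otimes\oo_{\mP})\oplus T_{\mP/\wA}$, whose first summand is $\pi^*T_{\wA}$. By Schur's lemma
\[
H^i(T_{\mP/\wA})=H^i(\oo_A)\otimes\mathfrak{sl}(W)^G=0\quad\text{for all } i.
\]
The line bundle $T_{\mP/\wA}(-X)$ has no cohomology either, having degree $-1$ on the fibres of $\pi$. So the same is true for $T_{\mP/\wA}|_X$, and by \eqref{eq.tsch}
\[
H^i(T_{\mP}|_X)=H^i(X,\pi^*T_{\wA})=V\otimes H^i(\oo_{\wA}),\qquad i=0,1.
\]
With $N=\oo_X(X)$, the conormal sequence of $X\subset\mP$ therefore gives an exact sequence
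\[
V\stackrel{\nu_0}{\lr}H^0(N)\lr\Ext^1(\Omega_X,\oo_X)\stackrel{\gamma}{\lr}V\otimes H^1(\oo_{\wA})\stackrel{\nu_1}{\lr}H^1(N).
\]
Let $\partial_i\colon H^i(N)\to H^{i+1}(\oo_{\mP})=H^{i+1}(\oo_{\wA})$ be the coboundary maps of $0\to\oo_{\mP}\to\oo_{\mP}(X)\to N\to0$, and note that $\ker\partial_0=T_{[X]}\XX$.

If $f_i=g_{ij}f_j$ are local equations of $X$, then $\nu_0(v)=\{v(f_i)|_X\}$. So, up to sign, $\partial_0\nu_0(v)$ is the class of $\{v(g_{ij})/g_{ij}\}$, which is the contraction of $v$ with $c_1(\oo_{\mP}(X))$. On $A\times\mP^1$ this becomes the contraction of $v$ with the non-degenerate class $c_1(\mL)$. Hence $\partial_0\nu_0\colon V\to H^1(\oo_{\wA})$ is an isomorphism.

It follows that $H^0(N)=\mathrm{im}\,\nu_0\oplus T_{[X]}\XX$, which proves the claim on $\ker\gamma$. Moreover $\partial_1\nu_1(v\otimes e)=\pm\partial_0\nu_0(v)\wedge e$ in $H^2(\oo_{\wA})=\bigwedge^2H^1(\oo_{\wA})$. So $\nu_1\neq0$, and $\gamma$ has rank at most $4-1=3$.
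\end{proof}

We can now prove Theorem B, in a slightly more precise form.

\begin{theo}\label{teo.moduli}
$\MM^{CH}$ is a connected component of $\MM$. It is normal, irreducible and of dimension $4$, in particular generically smooth. The canonical model of every Chen-Hacon surface has a smooth Kuranishi space of dimension $4$.
\end{theo}

\begin{proof}
\emph{$\MM^{CH}$ is open and closed in $\MM$.} By Theorem \ref{teo.ch}, it is the locus where $K_S^2=5$ and $\deg\alpha=3$. Since $H^1(S,\ZZ)=\alpha^*H^1(\wA,\ZZ)$, the second condition says that the image of $\bigwedge^4H^1(S,\ZZ)\to H^4(S,\ZZ)$ has index $3$. So both conditions depend only on the oriented manifold underlying $S$.

\medskip
\emph{$\MM^{CH}$ is non-empty and connected.} The Siegel space $\mathfrak H_2$, of dimension $3$, carries a family of abelian surfaces with a line bundle of type $(1,2)$. Its Kodaira-Spencer map is injective, and every pair $(A,\mL)$ occurs in it up to a twist of $\mL$ by $\Pic^0(A)$, see \cite[Chapter 8]{BL04}. Such a twist only translates $\FF$, so it does not change $(\mP,\XX)$ up to isomorphism.

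Performing the construction of Section \ref{sec.CH} over $\mathfrak H_2$, we see that the pencils $\XX$ form a $\mP^1$-bundle $\mathcal B\to\mathfrak H_2$. Let $\mathcal U\subset\mathcal B$ be the open set of members with at most rational double points. By Proposition \ref{prop.exist} the singular members form a proper closed analytic subset of $\mathcal B$, so $\mathcal U$ is a non-empty connected manifold of dimension $4$. By Proposition \ref{prop.ch} and Theorem \ref{teo.ch}, its image in $\MM$ is exactly $\MM^{CH}$.

\medskip
\emph{Local structure.} Let $\kappa\colon T_{[X]}\,\mathcal U\to\Ext^1(\Omega_X,\oo_X)$ be the Kodaira-Spencer map at a point of $\mathcal U$. By functoriality $\gamma\circ\kappa$ is the Kodaira-Spencer map of the family of the surfaces $\wA=A/G$. Its kernel is therefore the tangent line $T_{[X]}\XX$ to the fibre of $\mathcal B\to\mathfrak H_2$. By Proposition \ref{prop.tang}, $\kappa$ is injective on this line and $\dim\Ext^1(\Omega_X,\oo_X)\leq4$. Hence $\kappa$ is bijective, and $\Def(X)$ is smooth of dimension $4$.

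Thus $\MM^{CH}$ is locally the quotient of a smooth fourfold by a finite group, so it is normal of dimension $4$. Being connected and normal, it is irreducible and generically smooth.
\end{proof}

In particular, the general Chen-Hacon surface $S$ coincides with its canonical model, is unobstructed, and has $h^1(S,T_S)=4$.

\end{document}
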